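\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}

\begin{document}

\title{On rearrangements of two-sided martingale differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a square summable sequence of random variables that is a martingale difference sequence when read in either direction, and whose sum diverges almost surely after a deterministic rearrangement. The best constant in the underlying maximal inequality for $n$ terms is shown to have exact order $\log n$, compared with order $n$ for ordinary martingale differences and order $1$ for independent terms. As a consequence, a Banach space in which two-sided martingale differences satisfy the type $2$ inequality must be superreflexive. The classical counterexample for Haar series depends on later terms recording the signs of earlier ones, which the two-sided condition forbids.
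\end{abstract}

\maketitle

\section{Introduction}
This paper concerns rearranged series of dependent random variables. Let $(d_k)$ be a finite or infinite sequence of integrable random variables, with values in $\R$ or in a Banach space. We call it a \emph{two-sided martingale difference sequence} if for every $k$,
\begin{equation}\label{two_sided}
\E[d_k \mid d_j : j<k]=0 \qquad \text{and} \qquad \E[d_k \mid d_j : j>k]=0.
\end{equation}
Suppose that the $d_k$ are real and $\sum_k \E d_k^2<\infty$. If each $d_k$ is centered given all the other terms at once, then every rearrangement of $\sum_k d_k$ is an $L^2$-bounded martingale, and converges almost surely. If only the first condition in (\ref{two_sided}) holds, a rearrangement may diverge, as the Haar system shows. The two-sided condition lies between these hypotheses. It excludes the mechanism of the Haar example, and it forces the same mixed fourth moments to vanish as independence does. One may therefore ask whether it restores convergence in every order. We prove that it does not.

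\begin{thm}\label{thm_main}
There exist a real two-sided martingale difference sequence $(d_k)_{k\geq1}$ and a permutation $\pi$ of the positive integers with the following properties. Each $d_k$ takes values in $\{0,\pm a_k\}$ for a constant $a_k$, the bound $\sum_k d_k^2\leq 1$ holds everywhere, and
\[
\limsup_{K\to\infty}\Big|\sum_{k\leq K} d_{\pi(k)}\Big|=\infty \qquad \text{almost surely.}
\]
\end{thm}

Since each term has only these three values, it is in fact conditionally symmetric given the earlier terms, and also given the later terms.

The theorem rests on a finite statement, for which we find the exact order of growth. Call a sequence of pairs of real random variables $(\xi_m,\tau_m)_{1\leq m\leq n}$ \emph{admissible} if $\xi_m\in L^2$ and
\begin{equation}\label{admissible}
\E[\xi_m\mid \tau_m,(\xi_j,\tau_j)_{j<m}]=0, \qquad \E[\xi_m\mid \tau_m,(\xi_j,\tau_j)_{j>m}]=0
\end{equation}
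for each $m$. We regard $\tau_m$ as the position that the term $\xi_m$ receives in a new ordering, so that the rearranged partial sums are
\[
M(t)=\sum_{m=1}^n \xi_m\one_{\{\tau_m\leq t\}}, \qquad t\in\R.
\]

\begin{thm}\label{thm_sharp}
Let $B_n$ be the least constant such that every admissible sequence of length $n$ satisfies
\begin{equation}\label{max_ineq}
\E\sup_{t\in\R}|M(t)|^2\leq B_n\sum_{m=1}^n\E\xi_m^2.
\end{equation}
Then $\log n\ll B_n\ll\log n$ for all $n\geq2$.
\end{thm}

Here and below, implicit constants are absolute. For independent admissible pairs, (\ref{max_ineq}) holds with constant $4$, by conditioning on the $\tau_m$ and applying Doob's inequality. Under the first condition in (\ref{admissible}) alone, the best constant has order $n$; see (\ref{haar}). The lower bound in Theorem \ref{thm_sharp} also has a consequence for the geometry of Banach spaces.

\begin{thm}\label{thm_banach}
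Let $X$ be a real Banach space that is not superreflexive. For each $n\geq2$ there is an $X$-valued two-sided martingale difference sequence $d_1,\ldots,d_n$ such that
\[
\E\Big\|\sum_{m=1}^n d_m\Big\|^2\gg (\log n)\sum_{m=1}^n\E\|d_m\|^2>0.
\]
In particular, if $\E\|\sum_m d_m\|^2\leq C\sum_m\E\|d_m\|^2$ holds for all finite two-sided martingale difference sequences in a space, then that space is superreflexive.
\end{thm}

\subsection{Relation to previous work}
The one-sided problem was solved in 1961 by Ul'yanov \cite{Uly61} and Olevskii \cite{Ole61}, who showed that a Haar series in $L^2$ can diverge almost everywhere after rearrangement. In our notation, the mechanism is as follows. Let $\ep_1,\ldots,\ep_n$ be independent uniform signs, and take
\begin{equation}\label{haar}
\xi_m=\ep_m,\qquad \tau_m=\sum_{j<m}\ep_j2^{-j},\qquad t=\sum_{j\leq n}\ep_j2^{-j}.
\end{equation}
Then $\tau_m\leq t$ exactly when $\ep_m=1$, so $M(t)$ counts the positive terms. Here the position $\tau_{m+1}$ determines the sign $\xi_m$, and the second condition in (\ref{admissible}) fails completely. In the positive direction, an orthonormal system is a convergence system in every order if the $L^p$ and $L^2$ norms are equivalent on its span for some $p>2$; see \cite{KasSaa} for this and the surrounding theory. Lewko \cite{Lew26} recently answered Kolmogorov's problem, which asks instead for one good ordering, in the negative.

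Two-sided sequences are considerably more orthogonal than one-sided ones. For bounded real terms satisfying (\ref{two_sided}), the expectation $\E[d_ad_bd_cd_e]$ vanishes if the largest index occurs only once, and also if the smallest occurs only once. Hence it vanishes unless the indices are equal in pairs. This is Type I superorthogonality of $4$-tuples, in the terminology of Pierce \cite{Pie21}, and it gives
\begin{equation}\label{fourth}
\E\Big(\sum_{k\in A}d_k\Big)^4\leq 3\,\E\Big(\sum_{k\in A}d_k^2\Big)^2
\end{equation}
for every finite set $A$. Superorthogonality is preserved by rearrangement, so Theorem \ref{thm_main} shows that it yields no maximal version of (\ref{fourth}).

We have not found the question answered by Theorem \ref{thm_main} posed explicitly in print. It arises as a model for a problem of Seeger \cite[Problem 11]{Problems}, following Dappa and Trebels \cite{DapTre85}, on the maximal function generated by dilates of a smooth multiplier $\Phi(\xi_1^2\xi_2^2)$. By the transference theorem of Kamont, Karagulyan and Lacey \cite{KKL26}, the dyadic block form of that problem is equivalent to a maximal inequality for the sums $\sum_{j+k\leq L}\Delta_{j,k}f$ of double Haar blocks. If $j_1<\cdots<j_n$ and $k_1>\cdots>k_n$, then the blocks $\Delta_{j_i,k_i}f$ on the unit square satisfy (\ref{two_sided}). They enter these sums in the order of $j_i+k_i$, which can be any order at all.

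Finally, Pisier \cite{Pis75} characterized superreflexivity by nontrivial martingale type, while James \cite{Jam78} constructed a nonreflexive space of Rademacher type $2$. Theorem \ref{thm_banach} shows that for the type $2$ inequality, two-sided martingale differences behave like the former rather than the latter. The closest results are the recent theorems that nontrivial Markov type forces superreflexivity \cite{OAI26}, and that Bourgain's vector-valued Stein inequality does so as well \cite{Nee26}; we use neither. Forward and backward martingales are a standard tool for reversible Markov chains \cite{LyoZhe88,NPSS06}. There, however, one works with two different martingales, whereas (\ref{two_sided}) asks a single sequence to serve in both directions.

\subsection{Overview of the argument}
The difficulty is to make the order of the positions $\tau_m$ depend on the signs of the terms, while hiding each sign from everything that comes before it, and from everything that comes after it. We treat these two demands separately. After recording three known facts in \S\ref{sec_prelim}, we proceed in five steps.

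{\bf Step 1} (\S\ref{sec_red}) reduces Theorems \ref{thm_main} and \ref{thm_banach}, and the lower bound in Theorem \ref{thm_sharp}, to the existence of one family of finite examples, stated as Theorem \ref{thm_finite}.

{\bf Step 2} (\S\ref{sec_hide}) hides the signs. Starting from any increasing maps $g_{m,\pm1}$ of the line, we form the points
\[
y_m=g_{1,\ep_1}\circ\cdots\circ g_{m,\ep_m}(y).
\]
Their numerical values may reveal the signs $\ep_1,\ldots,\ep_m$. We replace them by integers $\tau_m$, in the same order, through a random increasing map under which all sets of a given size look nearly alike. After a small correction, the products $\ep_m\ep_{m+1}$ placed at these positions form an admissible sequence.

{\bf Step 3} (\S\ref{sec_maps}) chooses the maps. The products $\ep_m\ep_{m+1}$ are the steps of a simple random walk $W$. We find periodic piecewise linear maps for which the points $y_m$ with $W_{m+1}\geq1$ all lie to the left of the other points. One rearranged partial sum then collects precisely the steps that end in the positive half-line.

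{\bf Step 4} (\S\ref{sec_walk}) estimates this partial sum. With weights $m^{-1/2}$, it is a martingale of size $\sqrt{\log n}$ plus a weighted local time of size $\log n$. This completes the examples.

{\bf Step 5} (\S\ref{sec_upper}) proves the upper bound in Theorem \ref{thm_sharp}. At the threshold $t=\tau_i$, the terms after $i$ form a forward martingale and the terms before $i$ form a backward one, and only $n$ such thresholds need to be considered.

We close with two limitations. Theorem \ref{thm_main} shows that the hyperbolic cross inequality cannot be deduced from (\ref{two_sided}) alone, but it does not decide Seeger's problem, since we do not realize the example as a double Haar series. Also, Theorem \ref{thm_banach} says nothing about the analogous type $p$ inequality for $p<2$.

\section{Preliminaries}\label{sec_prelim}
Throughout, $H_n=\sum_{m\leq n}1/m$ and $[N]=\{1,\ldots,N\}$.

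\subsection{Random increasing maps}
The following lemma is not new. It is a finite form of the amenability of the group of order automorphisms of $\mathbb{Q}$, in the topology of pointwise convergence, which follows from work of Pestov \cite{Pes98}. We give the short deduction from Ramsey's theorem \cite{Ram30}.

\begin{lemma}\label{lemma_ramsey}
Let $\Lambda\subset\R$ be finite and nonempty, and let $\delta>0$. There exist an integer $N$ and a random strictly increasing map $\iota:\Lambda\to[N]$ such that whenever $A,B\subseteq\Lambda$ and $|A|=|B|$,
\begin{equation}\label{ramsey}
\sum_{S\subseteq[N]}\big|\PP(\iota(A)=S)-\PP(\iota(B)=S)\big|\leq\delta.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=|\Lambda|$, and let $\Ical$ be the set of pairs $(A,B)$ of nonempty subsets of $\Lambda$ of equal size. Partition $[-1,1]$ into $Q$ intervals of length at most $\delta/|\Ical|$. Applying Ramsey's theorem successively to subsets of size $1,\ldots,k$, we find $N$ with the following property. For any coloring of the subsets of $[N]$ with $Q^{|\Ical|}$ colors, there is a $k$-element set $T\subseteq[N]$ such that the color of a subset of $T$ depends only on its size.

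Consider families $\phi=(\phi_{A,B})_{(A,B)\in\Ical}$ of functions from the subsets of $[N]$ to $[-1,1]$. For a strictly increasing map $\iota:\Lambda\to[N]$, define
\[
u(\iota,\phi)=\sum_{(A,B)\in\Ical}\big(\phi_{A,B}(\iota(A))-\phi_{A,B}(\iota(B))\big).
\]
Given $\phi$, color each set $S$ by the list of intervals that contain the numbers $\phi_{A,B}(S)$. The increasing bijection $\iota$ from $\Lambda$ onto the resulting set $T$ satisfies $u(\iota,\phi)\leq\delta$. Thus $\max_\phi\min_\iota u(\iota,\phi)\leq\delta$.

The families $\phi$ form a compact convex set, and $u$ is linear in $\phi$. By the minimax theorem there is a random $\iota$ with $\max_\phi\E u(\iota,\phi)\leq\delta$. This maximum is the sum over $(A,B)\in\Ical$ of the left-hand side of (\ref{ramsey}).
\end{proof}

\subsection{Martingales in $\ell^q$}
For $2\leq q<\infty$ and $x,y\in\R^n$ one has
\[
\|x+y\|_q^2\leq\|x\|_q^2+J(x)\cdot y+(q-1)\|y\|_q^2,
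\]
where $J$ is the gradient of $\|\cdot\|_q^2$; see \cite{DGVW10}. Taking conditional expectations and iterating shows that square integrable martingale differences $u_m$ in $\R^n$ satisfy
\begin{equation}\label{smooth}
\E\Big\|\sum_m u_m\Big\|_q^2\leq(q-1)\sum_m\E\|u_m\|_q^2.
\end{equation}

\subsection{James's criterion}
If a real Banach space $X$ is not superreflexive, then for each $N$ there are $x_1,\ldots,x_N$ in the unit ball of $X$, and $f_1,\ldots,f_N$ in the unit ball of $X^*$, such that
\begin{equation}\label{james}
f_t(x_s)=\tfrac12\one_{\{s\leq t\}},\qquad s,t\in[N].
\end{equation}
This is due to James \cite{Jam72}; see also \cite[Ch. 11]{Pis16}.

\section{Step 1: Reduction to a finite construction}\label{sec_red}
All of our lower bounds come from the following examples, which are constructed in Steps 2--4.

\begin{thm}\label{thm_finite}
There is an absolute constant $n_0$ such that for each $n\geq n_0$, there exist an integer $N$ and an admissible sequence $(\xi_m,\tau_m)_{1\leq m\leq n}$, with $\tau_m\in[N]$ and $\xi_m\in\{0,\pm m^{-1/2}\}$, for which
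\begin{equation}\label{finite}
\PP\Big(\max_{t\in[N]}M(t)\geq \frac{H_n}{16}\Big)\geq\frac1{50}.
\end{equation}
\end{thm}

We assume this theorem for the remainder of the section.

\subsection{The lower bounds in Theorems \ref{thm_sharp} and \ref{thm_banach}}
For $n\geq n_0$, the example satisfies
\[
\E\max_{t\in[N]}|M(t)|^2\gg H_n^2,\qquad 0<\sum_m\E\xi_m^2\leq H_n,
\]
so that $B_n\gg\log n$.

Next let $X$ be as in Theorem \ref{thm_banach}. Choose $x_s$ and $f_t$ as in (\ref{james}), and put $d_m=\xi_mx_{\tau_m}$. Then (\ref{admissible}) implies (\ref{two_sided}). Moreover $\|d_m\|\leq|\xi_m|$, and
\[
\Big\|\sum_m d_m\Big\|\geq\max_{t\in[N]}\Big|f_t\Big(\sum_m d_m\Big)\Big|=\frac12\max_{t\in[N]}|M(t)|.
\]
This gives the required inequality. For $2\leq n<n_0$, both lower bounds follow from a sequence consisting of one nonzero symmetric term followed by zeros.

\subsection{Deduction of Theorem \ref{thm_main}}
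For each $l\geq1$, choose $n_l\geq n_0$ with $H_{n_l}\geq16^l$. Take the corresponding examples $(\xi^l_m,\tau^l_m)_{m\leq n_l}$ from Theorem \ref{thm_finite}, independently for different $l$, and write $N_l$ and $M_l$ for the associated objects. Set $c_l=2^{-l}H_{n_l}^{-1/2}$, and define
\[
d_{l,m,t}=c_l\,\xi^l_m\one_{\{\tau^l_m=t\}},\qquad l\geq1,\quad m\in[n_l],\quad t\in[N_l].
\]
List these variables in the lexicographic order of $(l,m,t)$; this is the sequence $(d_k)$. Each term takes values in $\{0,\pm c_lm^{-1/2}\}$. For given $l,m$ at most one value of $t$ contributes, so
\[
\sum_k d_k^2\leq\sum_l c_l^2H_{n_l}=\sum_l4^{-l}\leq1.
\]

To check (\ref{two_sided}), fix $(l,m,t)$, and let $\Psi$ be a bounded function of the preceding terms. On the event $\{\tau^l_m=t\}$, all terms $d_{l,m,s}$ with $s\neq t$ vanish. On this event, therefore, $\Psi$ agrees with a bounded function of the pairs $(\xi^l_j,\tau^l_j)_{j<m}$ and of the other blocks. The first condition in (\ref{admissible}) and the independence of the blocks give $\E[d_{l,m,t}\Psi]=0$. The second condition gives the same conclusion when $\Psi$ is a function of the subsequent terms.

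Now rearrange the sequence into the lexicographic order of $(l,t,m)$. For each $l$ and $t\in[N_l]$, the quantity $c_lM_l(t)$ is a difference of two partial sums of the rearranged series. By (\ref{finite}), the independent events
\[
\Big\{\max_{t\in[N_l]}c_lM_l(t)\geq 2^l/16\Big\}
\]
each have probability at least $1/50$. By the second Borel--Cantelli lemma, infinitely many of them occur almost surely. Hence the rearranged partial sums are almost surely unbounded.

\section{Step 2: Hiding the signs}\label{sec_hide}
In this section we show that the order pattern produced by any random composition of increasing maps can be realized by an admissible sequence. Fix $n\geq1$, a point $y\in\R$, and strictly increasing maps $g_{m,e}:\R\to\R$ for $m\in[n]$ and $e\in\{\pm1\}$. Let $\ep_1,\ldots,\ep_{n+1}$ be independent uniform signs, and put
\begin{equation}\label{F_dfn}
F_m=g_{1,\ep_1}\circ\cdots\circ g_{m,\ep_m},\qquad y_m=F_m(y),\qquad m\in[n].
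\end{equation}

\begin{thm}\label{thm_hide}
For each $\rho>0$ there exist an integer $N$ and, on an extension of the probability space, random variables $\tau_m\in[N]$ and $\kappa_m\in\{0,1\}$ such that:
\begin{enumerate}
\item[(i)] for all $m,j\in[n]$, we have $\tau_m\leq\tau_j$ if and only if $y_m\leq y_j$;
\item[(ii)] $\PP(\kappa_1=\cdots=\kappa_n=1)\geq1-\rho$;
\item[(iii)] for any real constants $b_m$, the sequence $(b_m\kappa_m\ep_m\ep_{m+1},\tau_m)_{m\in[n]}$ is admissible.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections.

\subsection{The positions}
Define deterministic finite sets, by downward recursion, as
\[
\Lambda_n=\{y\},\qquad \Lambda_{m-1}=\{y\}\cup g_{m,1}(\Lambda_m)\cup g_{m,-1}(\Lambda_m).
\]
Then $y\in\Lambda_m$ and $F_m(\Lambda_m)\subseteq\Lambda_0$ for every $m\in[n]$. Apply Lemma \ref{lemma_ramsey} to $\Lambda_0$ with $\delta=\rho/n$, and take the map $\iota$ independent of the signs. Put $\omega_0=\iota$, and for $m\in[n]$ define
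\[
\omega_m=\iota\circ F_m|_{\Lambda_m},\qquad \tau_m=\omega_m(y)=\iota(y_m).
\]
Property (i) holds because $\iota$ is strictly increasing. Each $\omega_m$ is a random strictly increasing map from $\Lambda_m$ to $[N]$, and
\begin{equation}\label{omega_rec}
\omega_m=\omega_{m-1}\circ g_{m,\ep_m}|_{\Lambda_m}.
\end{equation}
Thus $\omega_m$, together with the signs after $\ep_m$, determines all later positions.

On the other hand, $\omega_m$ carries almost no information about $\ep_m$. To see this, note that $\omega_m$ is determined by its range $\iota(F_m(\Lambda_m))$. For each value of $(\ep_1,\ldots,\ep_m)$, the set $F_m(\Lambda_m)$ is a fixed subset of $\Lambda_0$ of size $|\Lambda_m|$. By (\ref{ramsey}), the conditional laws of $\omega_m$ given any two such values are within $\delta$ in $\ell^1$. Writing $P_{m,e}(w)=\PP(\omega_m=w\mid\ep_m=e)$ and averaging over $\ep_1,\ldots,\ep_{m-1}$, we obtain
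\begin{equation}\label{P_close}
\sum_w|P_{m,1}(w)-P_{m,-1}(w)|\leq\delta.
\end{equation}

\subsection{Removing the remaining bias}
Let $U_1,\ldots,U_n$ be uniform on $[0,1]$, independent of one another and of $\iota$ and the signs. Set $\kappa_m=1$ if
\[
U_m\,P_{m,\ep_m}(\omega_m)\leq P_{m,-\ep_m}(\omega_m),
\]
and $\kappa_m=0$ otherwise. Then for $e=\pm1$ and every $w$,
\[
\PP(\ep_m=e,\ \omega_m=w,\ \kappa_m=1)=\tfrac12\min\{P_{m,1}(w),P_{m,-1}(w)\}.
\]
The right-hand side does not depend on $e$, so
\begin{equation}\label{centered}
\E[\kappa_m\ep_m\mid\omega_m]=0.
\end{equation}
Summing over $e$ and $w$ and using (\ref{P_close}) gives $\PP(\kappa_m=0)\leq\delta/2$. A union bound proves (ii).

\subsection{The two martingale conditions}
Write $\xi_m=b_m\kappa_m\ep_m\ep_{m+1}$, and define
\[
\Fcal_m=\sigma\big(\iota,\ (\ep_j)_{j\leq m},\ (U_j)_{j\leq m}\big),\qquad
\Gcal_m=\sigma\big(\omega_m,\ (\ep_j)_{j>m},\ (U_j)_{j>m}\big).
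\]
The position $\tau_m$ is measurable with respect to both. Observe also that $(\xi_j,\tau_j)$ is a function of $(\omega_j,\ep_j,\ep_{j+1},U_j)$.

For $j<m$, the pair $(\xi_j,\tau_j)$ is therefore $\Fcal_m$-measurable. So is $\kappa_m\ep_m$, while $\ep_{m+1}$ is independent of $\Fcal_m$. Hence $\E[\xi_m\mid\Fcal_m]=0$, which implies the first condition in (\ref{admissible}).

For $j>m$, the pair $(\xi_j,\tau_j)$ is $\Gcal_m$-measurable, by (\ref{omega_rec}). The pair $(\kappa_m\ep_m,\omega_m)$ is $\Fcal_m$-measurable, and so is independent of the signs and uniform variables with index greater than $m$. By (\ref{centered}),
\[
\E[\xi_m\mid\Gcal_m]=b_m\ep_{m+1}\,\E[\kappa_m\ep_m\mid\omega_m]=0.
\]
This implies the second condition in (\ref{admissible}), and Theorem \ref{thm_hide} is proved.

\begin{remark}
The construction is Markovian. With $\kappa_{n+1}=1$, the variables $Z_m=(\omega_{m-1},\ep_m,\kappa_m)$ form a time-inhomogeneous Markov chain with finitely many states. The position $\tau_m$ is a function of $Z_m$ alone, and also of $Z_{m+1}$ alone. The term $\xi_m$ is a function of $(Z_m,Z_{m+1})$ that is centered given either state. Thus the lower bound in Theorem \ref{thm_sharp} holds even for doubly centered additive functionals of finite Markov chains.
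\end{remark}

\section{Step 3: Choice of the increasing maps}\label{sec_maps}
Put $\ep_0=1$, and define
\[
\zeta_m=\ep_{m-1}\ep_m,\qquad W_0=0,\qquad W_m=\zeta_1+\cdots+\zeta_m,\qquad m\in[n+1].
\]
The $\zeta_m$ are again independent uniform signs, so $W$ is a simple random walk. Although $W_m$ depends on all of $\ep_1,\ldots,\ep_m$, its residue modulo $4$ depends only on the last sign:
\begin{equation}\label{mod4}
W_m\equiv m+1-\ep_m\pmod 4.
\end{equation}
Indeed, this holds for $m=0$. From $m-1$ to $m$, the right-hand side increases by $1+\ep_{m-1}-\ep_m$. This equals $1$ if $\ep_m=\ep_{m-1}$, and is congruent to $-1$ otherwise.

\begin{prop}\label{prop_maps}
There exist deterministic strictly increasing maps $g_{m,e}$ such that, with $y=1/2$, the points $y_m$ in (\ref{F_dfn}) have the following property. For every choice of the signs there is $x\in\R$ such that for all $m\in[n]$,
\[
y_m<x\quad\text{if } W_{m+1}\geq1,\qquad\qquad y_m>x\quad\text{if }W_{m+1}\leq0.
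\]
\end{prop}

\begin{proof}
Let $h$ be the increasing homeomorphism of $\R$ that satisfies $h(s+4)=h(s)+4$, equals $s/5$ on $[-5/4,5/4]$, and is affine on $[5/4,11/4]$. For an integer $c$, set
\[
h_c(s)=c+h(s-c).
\]
Then $h_c$ depends only on $c$ modulo $4$, and
\begin{equation}\label{contract}
|s-c|\leq 5/4\quad\Longrightarrow\quad|h_c(s)-c|\leq1/4.
\end{equation}
Define $g_{m,e}=h_{m+1-e}$. By (\ref{mod4}) we have $g_{m,\ep_m}=h_{W_m}$, so that $F_m=h_{W_1}\circ\cdots\circ h_{W_m}$.

Fix the signs. Put $x_n=W_{n+1}$, and $x_{m-1}=h_{W_m}(x_m)$ for $m=n,\ldots,1$. We claim that
\begin{equation}\label{track}
|x_m-W_{m+1}|\leq1/4,\qquad 0\leq m\leq n.
\end{equation}
This is clear for $m=n$. If it holds for some $m\geq1$, then $|x_m-W_m|\leq5/4$, and (\ref{contract}) gives $|x_{m-1}-W_m|\leq1/4$. The claim follows by downward induction.

Take $x=x_0$. By construction $x=F_m(x_m)$ for every $m\in[n]$, while $y_m=F_m(1/2)$. By (\ref{track}), we have $x_m\geq3/4$ if $W_{m+1}\geq1$, and $x_m\leq1/4$ if $W_{m+1}\leq0$. Since $F_m$ is strictly increasing, the proposition follows.
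\end{proof}

\begin{remark}
The maps $h_c$ are lifts of circle homeomorphisms. On the circle, the map applied at time $m$ depends only on $\ep_m$, but the lifted composition remembers the winding $W_m$. This is the familiar phenomenon behind rotation numbers and the bounded Euler class; see Ghys \cite{Ghy01}. Only the elementary property (\ref{contract}) is needed here.
\end{remark}

\section{Step 4: Estimating the partial sum}\label{sec_walk}
The partial sum selected by Proposition \ref{prop_maps} is
\[
\Sigma_n=\sum_{m=1}^n m^{-1/2}\zeta_{m+1}\one_{\{W_{m+1}\geq1\}}.
\]
Each indicator is evaluated after the step $\zeta_{m+1}$, so this is a backward stochastic sum. Its difference from a forward sum is a local time, as in Tanaka's formula and its extensions \cite{BouYor81,FPS95}.

\begin{lemma}\label{lemma_walk}
For all $n\geq1$,
\[
\PP\Big(\Sigma_n\geq \frac{H_n}{16}\Big)\geq\frac1{48}-\frac{256}{H_n}.
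\]
\end{lemma}

\begin{proof}
Let $\varphi(w)$ equal $1$ for $w\geq2$, equal $1/2$ for $w\in\{0,1\}$, and equal $0$ for $w\leq-1$. Checking these three cases gives
\[
\zeta_{m+1}\one_{\{W_{m+1}\geq1\}}=\zeta_{m+1}\varphi(W_m)+\tfrac12\one_{\{W_m\in\{0,1\}\}}.
\]
Hence $\Sigma_n=Y+L/2$, where
\[
Y=\sum_{m=1}^n m^{-1/2}\zeta_{m+1}\varphi(W_m),\qquad L=\sum_{m=1}^n m^{-1/2}\one_{\{W_m\in\{0,1\}\}}.
\]
The terms of $Y$ are orthogonal, so $\E Y^2\leq H_n$. By Chebyshev's inequality,
\begin{equation}\label{Y_small}
\PP(|Y|>H_n/16)\leq256/H_n.
\end{equation}

To estimate $L$, put $p_m=2^{-m}\binom{m}{\lfloor m/2\rfloor}$. This is both $\PP(W_m\in\{0,1\})$ and the largest atom of $W_m$, and it satisfies the standard bounds
\[
\frac1{2\sqrt m}\leq p_m\leq\frac1{\sqrt m}.
\]
In particular $\E L\geq H_n/2$. Given $W_m$, parity leaves only one value of $W_{m+k}-W_m$ for which $W_{m+k}\in\{0,1\}$. So for $k\geq1$, both $W_m$ and $W_{m+k}$ lie in $\{0,1\}$ with probability at most $p_mp_k$. Consequently
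\[
\E L^2\leq\sum_{m=1}^n\frac{p_m}{m}+2\sum_{m=1}^n\sum_{k=1}^n\frac{p_mp_k}{\sqrt{m(m+k)}}\leq H_n+2H_n^2\leq3H_n^2.
\]
The Paley--Zygmund inequality now gives
\[
\PP(L\geq H_n/4)\geq\PP\big(L\geq\tfrac12\E L\big)\geq\frac{(\E L)^2}{4\,\E L^2}\geq\frac1{48}.
\]
If $L\geq H_n/4$ and $|Y|\leq H_n/16$, then $\Sigma_n\geq H_n/16$. Together with (\ref{Y_small}), this proves the lemma.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm_finite}}
Apply Theorem \ref{thm_hide} to the maps of Proposition \ref{prop_maps}, with $y=1/2$, $\rho=1/n$ and $b_m=m^{-1/2}$. We obtain an admissible sequence with $\tau_m\in[N]$ and
\[
\xi_m=m^{-1/2}\kappa_m\zeta_{m+1}\in\{0,\pm m^{-1/2}\}.
\]
Consider the event on which $\Sigma_n\geq H_n/16$ and $\kappa_m=1$ for all $m$. On this event the set $A=\{m\in[n]:W_{m+1}\geq1\}$ is nonempty, and we put $t=\max_{m\in A}\tau_m$. By Proposition \ref{prop_maps} and Theorem \ref{thm_hide} (i), we have $\tau_m\leq t$ exactly when $m\in A$. Hence $M(t)=\Sigma_n\geq H_n/16$.

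By Lemma \ref{lemma_walk} and Theorem \ref{thm_hide} (ii), the event has probability at least
\[
\frac1{48}-\frac{256}{H_n}-\frac1n.
\]
This exceeds $1/50$ once $n$ is larger than an absolute constant. Theorem \ref{thm_finite} follows, and with it Theorems \ref{thm_main} and \ref{thm_banach} and the lower bound in Theorem \ref{thm_sharp}.

\section{Step 5: The upper bound}\label{sec_upper}
Let $(\xi_m,\tau_m)_{m\in[n]}$ be any admissible sequence. The function $M$ vanishes to the left of all the positions, is right-continuous, and jumps only at the $\tau_i$. Thus $\sup_t|M(t)|=\max_i|M(\tau_i)|$.

Define random vectors $u_m,v_m\in\R^n$ by
\[
u_m(i)=\xi_m\one_{\{i<m\}}\one_{\{\tau_m\leq\tau_i\}},\qquad
v_m(i)=\xi_m\one_{\{i>m\}}\one_{\{\tau_m\leq\tau_i\}},
\]
so that
\begin{equation}\label{split}
M(\tau_i)=\sum_mu_m(i)+\xi_i+\sum_mv_m(i).
\end{equation}
Each coordinate of $u_m$ is $\xi_m$ times a bounded function of $\tau_m$ and the earlier pairs. By the first condition in (\ref{admissible}), $u_1,\ldots,u_n$ is a martingale difference sequence for the filtration generated by the pairs. By the second condition, so is $v_n,\ldots,v_1$, for the filtration generated by the pairs in reverse order.

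Take $q=2+\log n$. Then $\|u_m\|_q\leq n^{1/q}|\xi_m|\leq e|\xi_m|$, and (\ref{smooth}) gives
\[
\E\max_i\Big|\sum_mu_m(i)\Big|^2\leq\E\Big\|\sum_mu_m\Big\|_q^2\leq e^2(1+\log n)\sum_m\E\xi_m^2.
\]
The same bound holds for the $v_m$, and $\max_i\xi_i^2\leq\sum_m\xi_m^2$. Applying the triangle inequality in $L^2$ to (\ref{split}), we conclude that
\[
B_n^{1/2}\leq1+2e\sqrt{1+\log n}.
\]
This finishes the proof of Theorem \ref{thm_sharp}.

\end{document}
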